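\documentclass[10pt,a4paper]{amsart}
\usepackage[top=3cm, bottom=2.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\size}{size}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Facts}[equation]{Facts}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title[Circle actions: a soft proof]
{Circle actions on irrational ruled four-manifolds:\\ a soft proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Holm and Kessler's characterization of Hamiltonian circle actions on blowups of $S^2$-bundles over a surface of positive genus. Their theorem says that when the symplectic class is $g$-reduced, each action is built by equivariant blowups whose sizes are the coordinates of that class. The original proof rests on $J$-holomorphic curves. Ours uses the flow lines of the moment map, Stokes' theorem and the adjunction formula. Adding classical results of Gromov and McDuff, we also obtain short proofs of the extension to compact Lie groups and of the existence and uniqueness of the $g$-reduced form.
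\end{abstract}

\maketitle

%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%

In this paper we show that the Hamiltonian circle actions on a blowup of an irrational ruled symplectic four-manifold can be blown down, by prescribed sizes and in a prescribed order, without holomorphic techniques.

A circle action on a symplectic manifold $(M,\omega)$, generated by a vector field $\xi$ of period $2\pi$, is {\bf Hamiltonian} when $d\Phi=-\iota(\xi)\omega$ for some function $\Phi$, called the {\bf moment map}. Throughout, symplectic manifolds are closed and connected, and actions are effective. Two circle actions are {\bf equivalent} when a symplectomorphism intertwines them, possibly after an automorphism of the circle.

In dimension four, Hamiltonian $2$-torus actions are described by Delzant's polygons \cite{delzant}. Circle actions were studied by Audin \cite{audin} and by Ahara and Hattori \cite{AH}, and are described by Karshon's decorated graphs \cite{karshon}. These descriptions do not say which actions occur on a given symplectic manifold. For that problem, Pinsonnault \cite{pinso} and Karshon, Kessler and Pinsonnault \cite{KKP15} developed a strategy: find an invariant sphere in an exceptional class of least area, blow it down, and repeat. Holm and Kessler \cite{HK} carried this out for blowups of $S^2$-bundles over a surface of positive genus. Their result, Theorem~\ref{main} below, turns the enumeration of circle actions on these manifolds into a combinatorial problem.

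The invariant spheres in \cite{HK} are holomorphic curves. Biran's list of exceptional classes \cite{biran} identifies a class of least area. A lemma of Pinsonnault \cite[Lemma~1.2]{pinso}, proved with Seiberg-Witten wall crossing and Mori's cone theorem, represents that class for every tamed almost complex structure. The last blowdown requires a separate case analysis. Zhang \cite{zhang} has since described the curves in the fiber and exceptional classes for every tamed structure, again using wall crossing. Soft proofs are known for the \emph{finiteness} of the number of maximal torus actions \cite{KKP07,HK2}, but we know of none for Theorem~\ref{main}. Indeed, the introduction of \cite{HK2} names it as a result in which holomorphic curves play a key role.

Our proof keeps the induction and changes the way the sphere is found. Let $E_k$ be the class to be blown down. We only look for an invariant sphere that \emph{meets $E_k$ negatively}, and we make two observations.
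\begin{itemize}
\item Some gradient sphere meets $E_k$ negatively. Otherwise the moment map of a closed $2$-form dual to $E_k$ would be constant on the fixed point set, forcing $E_k\cdot E_k=0$ (Proposition~\ref{negative}).
\item A symplectic sphere that meets $E_k$ negatively is in the class $E_k$. By adjunction, every other candidate has nonpositive area (Lemma~\ref{area}).
\end{itemize}
We use neither Karshon's classification nor any result of \cite{HK}. Holomorphic curves appear only in the last two sections, where we reprove two further results of \cite{HK}.

%%%%%%%%%%%%
\section{Statement of Main Results}\label{se:results}
%%%%%%%%%%%%

\noindent Our terminology follows \cite{HK}.

\begin{Notation}\label{notation}
Fix a closed connected Riemann surface $\Sigma$ of genus $g>0$. Write $M_\Sigma$ for the non-trivial oriented $S^2$-bundle over $\Sigma$. Let $M$ be $(\Sigma\times S^2)_k$ or $(M_\Sigma)_k$, the complex blowup of the corresponding bundle at $k$ distinct points. Symplectic forms on $M$ are taken to induce the complex orientation. The group $H_2(M)=H_2(M;\Z)$ has a basis $(B,F,E_1,\ldots,E_k)$, where $F$ is the fiber class, the $E_i$ are the classes of the exceptional divisors, and $B$ is the class of a section that avoids the blown up points. We take $B\cdot B=0$ for the trivial bundle and $B\cdot B=-1$ for the other one.

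For a symplectic form $\omega$, put $\size(A)=\frac1{2\pi}\langle[\omega],A\rangle$. The class $[\omega]$ is {\bf encoded} by the vector $(\lambda_F,\lambda_B;\delta_1,\ldots,\delta_k)$, where
\begin{equation}\label{vector}
\lambda_F=\size(F),\qquad \lambda_B=\size(B)-\half(B\cdot B)\lambda_F,\qquad \delta_i=\size(E_i).
\end{equation}
The class and the vector are {\bf $g$-reduced} if $k\le1$, or if $k\geq2$ and
\begin{equation}\label{reduced}
\delta_1\ge\cdots\ge\delta_k,\qquad \delta_1+\delta_2\le\lambda_F.
\end{equation}
\end{Notation}

\begin{Definition}
A {\bf symplectic sphere} is always embedded and oriented by $\omega$. It is {\bf exceptional} if its self intersection is $-1$. A symplectic form on $M$ is a {\bf blowup form} if $F,E_1,\ldots,E_k$ are represented by disjoint symplectic spheres. A symplectic form on an $S^2$-bundle is a {\bf symplectic ruling} if the fibers are symplectic.
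\end{Definition}

\begin{Theorem}[{\cite[Theorem 2.13]{HK}}]\label{main}
Let $k\ge1$, and let $\omega$ be a blowup form on $M=(\Sigma\times S^2)_k$ $($respectively $M=(M_\Sigma)_k)$ whose class is encoded by a $g$-reduced vector $(\lambda_F,\lambda_B;\delta_1,\ldots,\delta_k)$. Up to equivalence, each Hamiltonian circle action on $(M,\omega)$ arises in both of the following ways.
\begin{itemize}
\item[(a)] Start from a Hamiltonian circle action on $\Sigma\times S^2$ $($resp.\ $M_\Sigma)$ with a symplectic ruling encoded by $(\lambda_F,\lambda_B)$. Perform successive equivariant symplectic blowups of sizes $\delta_1,\delta_2,\ldots,\delta_k$.
\item[(b)] Start from a Hamiltonian circle action on $M_\Sigma$ $($resp.\ $\Sigma\times S^2)$ with a symplectic ruling encoded by $(\lambda_F,\lambda_B+\half\lambda_F-\delta_1)$. Perform successive equivariant symplectic blowups of sizes $\lambda_F-\delta_1,\delta_2,\ldots,\delta_k$.
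\end{itemize}
\end{Theorem}

\begin{Remark}
The statement in \cite{HK} speaks of \emph{the} symplectic form encoded by $(\lambda_F,\lambda_B)$. That wording relies on the theorem of Lalonde and McDuff \cite{LM}, proved by holomorphic methods, that cohomologous symplectic forms on an $S^2$-bundle over $\Sigma$ are diffeomorphic. We need their theorem only to identify our ruling with any other form in its class.
\end{Remark}

The induction will remember only homological information, so we never have to identify the intermediate manifolds.

\begin{Definition}\label{marking}
Let $(X,\omega)$ be a symplectic four-manifold with $b_1(X)=2g$. A {\bf marking} of $X$ is a basis $(B,F,E_1,\ldots,E_k)$ of $H_2(X)$, with $k\geq0$, such that
\begin{enumerate}
\item $B\cdot F=1$, $F\cdot F=0$, $E_i\cdot E_i=-1$, and each $E_i$ is orthogonal to the other basis elements;
\item $F$ and the $E_i$ have positive size, $c_1(F)=2$, and $c_1(E_i)=1$; and
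\item the class of every map $S^2\to X$ is orthogonal to $F$, that is, lies in the span of $F,E_1,\ldots,E_k$.
\end{enumerate}
The {\bf vector} of the marking is given by \eqref{vector}.
\end{Definition}

A symplectic sphere $S$ satisfies the adjunction formula $c_1(S)=S\cdot S+2$, as one sees by splitting $TX|_S$ into tangent and normal bundles. Hence, for a blowup form on $M$, the basis in Notation~\ref{notation} satisfies (2). It satisfies (3) because every map $S^2\to\Sigma$ has degree zero. So it is a marking.

\begin{proof}[Proof of Theorem~\ref{main}]
We prove the following statement by induction on $k$.
\begin{itemize}
\item[$(*)$] Let $X$ have a marking whose vector is $g$-reduced. Then every Hamiltonian circle action on $X$ is obtained, by successive equivariant blowups of sizes $\delta_1,\ldots,\delta_k$, from one on an $S^2$-bundle over $\Sigma$ with a symplectic ruling encoded by $(\lambda_F,\lambda_B)$. The bundle is trivial exactly when $B\cdot B$ is even.
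\end{itemize}
For $k=0$, this is Lemma~\ref{ruling} together with Lemma~\ref{markings}(3).

Let $k\ge1$. We first check that $\delta_1<\lambda_F$. For $k\ge2$ this follows from \eqref{reduced}. For $k=1$, Proposition~\ref{negative} applied to $-E_1$ gives a symplectic sphere that meets $E_1$ positively, and Lemma~\ref{area}(1) applies.

Now Proposition~\ref{negative} gives an invariant symplectic sphere $S$ with $S\cdot E_k<0$. By Lemma~\ref{area}(2), its class is $E_k$. Blowing down $S$ equivariantly \cite[\S6]{karshon} exhibits $X$ as an equivariant blowup, of size $\delta_k$, of a Hamiltonian $S^1$-manifold $X'$. By Lemma~\ref{markings}(1), the induction hypothesis applies to $X'$. This proves $(*)$.

Part (a) is $(*)$ for the standard marking of $M$. Since $\delta_1<\lambda_F$, Lemma~\ref{markings}(2) provides a second marking of $M$, and part (b) is $(*)$ for that marking.
\end{proof}

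Holm and Kessler prove two more statements. The first is an addendum to Theorem~\ref{main}. The second shows that the hypothesis on the class can always be arranged.

\begin{Theorem}[{\cite[\S2]{HK}}]\label{compact}
Theorem~\ref{main} also holds with Hamiltonian circle actions replaced by symplectic actions of a compact Lie group $G$ that are trivial on $H_2$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 2.14]{HK}}]\label{normal}
Let $k\ge2$. Every blowup form $\omega$ on $M$ is diffeomorphic to a blowup form with $g$-reduced class, and that class is uniquely determined by $\omega$.
\end{Theorem}

The paper is organized as follows. Section~\ref{se:blowups} contains the homological lemmas and Section~\ref{se:circle} produces the invariant spheres. Together they complete the proof of Theorem~\ref{main}. We prove Theorem~\ref{compact} in Section~\ref{se:compact} and Theorem~\ref{normal} in Section~\ref{se:normal}.

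%%%%%%%%%%%%
\section{Spheres in blowups of ruled symplectic four-manifolds}\label{se:blowups}
%%%%%%%%%%%%

Let $X$ be a marked symplectic four-manifold. The class $A$ of any map $S^2\to X$ can be written as $A=qF-\sum r_iE_i$ with integer coefficients, and then
\begin{equation}\label{coordinates}
A\cdot E_i=r_i,\qquad A\cdot A=-\sum r_i^2,\qquad c_1(A)=2q-\sum r_i,\qquad \size(A)=q\lambda_F-\sum r_i\delta_i.
\end{equation}
By adjunction, a symplectic sphere of self intersection zero is therefore in the class $F$, and an exceptional sphere is in one of the classes $E_i$ or $F-E_i$. Such computations are well known; see \cite{biran} and \cite[\S6]{DLW}. The next lemma is the variant that we need.

\begin{Lemma}\label{area}
Let $k\ge1$, and let $A$ be the class of a map $S^2\to X$. Suppose that $\size(A)>0$ and $c_1(A)\le A\cdot A+2$, as is the case for a symplectic sphere.
\begin{enumerate}
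\item If $k=1$ and $A\cdot E_1>0$, then $\delta_1<\lambda_F$.
\item If the vector is $g$-reduced, $\delta_1<\lambda_F$, and $A\cdot E_k<0$, then $A=E_k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{coordinates}, the bound on $c_1(A)$ says that $q\le1-\sum\half r_i(r_i-1)$. Substituting this in $\size(A)>0$ gives
\begin{equation}\label{budget}
\sum_{i=1}^k t_i<\lambda_F,\qquad\text{where}\quad t_i=\frac{r_i(r_i-1)}2\,\lambda_F+r_i\delta_i .
\end{equation}
If $k=1$ and $r_1\ge1$, then $\delta_1\le t_1<\lambda_F$. This proves (1).

For (2), note that $0<\delta_i<\lambda_F$ for all $i$, and write
$$
t_i=\frac{r_i(r_i+1)}2\,\delta_i+\frac{r_i(r_i-1)}2\,(\lambda_F-\delta_i).
$$
Both coefficients are nonnegative integers, so $t_i\geq0$. If $|r_i|\ge2$ then both are positive, so $t_i\ge\lambda_F$, which \eqref{budget} forbids. Thus $r_i$ is $0$, $1$ or $-1$, and $t_i$ is correspondingly $0$, $\delta_i$ or $\lambda_F-\delta_i$.

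By hypothesis $r_k=-1$, so \eqref{budget} becomes $\sum_{i<k}t_i<\delta_k$. But for $i<k$, condition \eqref{reduced} gives $\delta_i\ge\delta_k$ and $\lambda_F-\delta_i\ge\delta_2\ge\delta_k$. Hence $r_i=0$ for all $i<k$. We are left with $A=qF+E_k$ and $q\le0$. As $\size(A)>0$ and $\delta_k<\lambda_F$, we get $q=0$.
\end{proof}

\begin{Lemma}\label{markings}
Let $(B,F,E_1,\ldots,E_k)$ be a marking of $X$ with $g$-reduced vector $(\lambda_F,\lambda_B;\delta_1,\ldots,\delta_k)$.
\begin{enumerate}
\item The blowdown $X'$ of a symplectic sphere in the class $E_k$ is marked by $(B,F,E_1,\ldots,E_{k-1})$, with $g$-reduced vector $(\lambda_F,\lambda_B;\delta_1,\ldots,\delta_{k-1})$.
\item If $k\ge1$ and $\delta_1<\lambda_F$, then $(B+F-E_1,\,F,\,F-E_1,\,E_2,\ldots,E_k)$ is a marking of $X$. Its first element has self intersection $B\cdot B+1$, and its vector is the $g$-reduced vector
$$(\lambda_F,\ \lambda_B+\half\lambda_F-\delta_1;\ \lambda_F-\delta_1,\ \delta_2,\ldots,\delta_k).$$
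\item Suppose that $k=0$ and that $X$ is an $S^2$-bundle with symplectic fibers. Then $X$ is symplectomorphic to $\Sigma\times S^2$ if $B\cdot B$ is even, and to $M_\Sigma$ if it is odd, with a symplectic ruling encoded by $(\lambda_F,\lambda_B)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Blowing down replaces the sphere by a ball. It preserves $b_1$ and identifies $H_2(X')$ with the orthogonal complement of $E_k$. Every $2$-cycle and every map of a sphere into $X'$ can be pushed off the ball, and outside the ball $X'$ agrees symplectically with $X$. So the sizes and the conditions of Definition~\ref{marking} are inherited.

(2) The intersection numbers, Chern numbers and sizes are read off from Definition~\ref{marking} and \eqref{vector}. For $k\ge2$, the two new inequalities in \eqref{reduced} are $\lambda_F-\delta_1\ge\delta_2$ and $(\lambda_F-\delta_1)+\delta_2\le\lambda_F$. They restate $\delta_1+\delta_2\le\lambda_F$ and $\delta_1\ge\delta_2$.

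(3) The base has genus $g$ because $b_1(X)=2g$. The fibers are symplectic spheres of self intersection zero, so their class is $F$. The two bundles over $\Sigma$ are distinguished by the parity of the intersection form, which here is the parity of $B\cdot B$. Identify $X$ with the appropriate bundle, preserving the orientations of the fibers and of the total space. Then $F$ goes to the standard $F$, and $B$ goes to the standard $B$ plus a multiple of $F$. Adding a multiple of $F$ to $B$ does not change $\lambda_B$ in \eqref{vector}.
\end{proof}

%%%%%%%%%%%%
\section{Hamiltonian circle actions and their gradient spheres}\label{se:circle}
%%%%%%%%%%%%

Let $X$ be a marked symplectic four-manifold with a Hamiltonian circle action.

\subsection*{Gradient spheres}
We recall the standard Morse theory of the moment map; see \cite{AH} and \cite[\S\S2--3]{karshon}. The function $\Phi$ is Morse-Bott. Its critical manifolds are the components of the fixed point set, which are symplectic and have even index and coindex. Its only local extrema are its minimum and its maximum, attained on connected sets $\Sigma_-$ and $\Sigma_+$. Every other fixed point is isolated, and is the center of an equivariant Darboux chart in which
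$$\Phi=\text{const}+\half\big(m|z|^2-n|w|^2\big),\qquad m,n>0.$$
Up to homotopy, $X$ is built from $\Sigma_-$ by attaching cells of dimension at least two, so $H_1(\Sigma_-)\to H_1(X)$ is onto. Since $b_1(X)>0$, the set $\Sigma_-$ is a surface. The same goes for $\Sigma_+$.

With an invariant partition of unity, choose an invariant vector field $v$ such that $d\Phi(v)>0$ off the fixed point set, $v=(z,-w)$ near each isolated fixed point, and $v$ is the outward (resp.\ inward) radial field in an equivariant tubular neighborhood of $\Sigma_-$ (resp.\ $\Sigma_+$). A nonconstant flow line $\gamma$ of $v$ runs from a fixed point $p$ to a fixed point $p'$. The cylinder
$$u(t,s)=e^{is}\cdot\gamma(t)$$
closes up to an invariant sphere with {\bf south pole} $p$ and {\bf north pole} $p'$, called a {\bf gradient sphere}. Near a pole it is a coordinate axis or a normal disc of $\Sigma_\pm$, so it is smooth and symplectic there. Elsewhere it is symplectic because $u^*\omega=d\Phi(v)\,dt\wedge ds$. Thus gradient spheres are invariant symplectic spheres.

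An isolated fixed point is the north pole of exactly one gradient sphere and the south pole of exactly one. Following these spheres down and up, we see that it lies on a chain of gradient spheres leading from $\Sigma_-$ to $\Sigma_+$. Each point of $\Sigma_\pm$ lies on exactly one gradient sphere. So all but finitely many gradient spheres run directly from $\Sigma_-$ to $\Sigma_+$, and we call these {\bf trivial}. Along them, the flow of $v$ identifies the normal circle bundles of $\Sigma_-$ and $\Sigma_+$ smoothly and equivariantly. Hence the trivial spheres are the fibers of a smooth $S^2$-bundle over the complement of a finite set in $\Sigma_-$. In particular they have self intersection zero, and their class is $F$.

\begin{Lemma}\label{ruling}
If $k=0$, then $X$ is an $S^2$-bundle with symplectic fibers.
\end{Lemma}

\begin{proof}
The two gradient spheres through an isolated fixed point meet only there, and transversally. This is impossible when $k=0$, since the class of every sphere is a multiple of $F$. So all gradient spheres are trivial.
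\end{proof}

\subsection*{Finding a sphere with negative intersection}
We compute intersection numbers with gradient spheres as one computes their areas, using another invariant closed $2$-form in place of $\omega$; compare \cite{gonzalez}. The last step of the proof is a special case of the usual argument for the localization formula \cite{AB,BV}.

\begin{Proposition}\label{negative}
Let $E\in H_2(X)$ satisfy $E\cdot F=0$ and $E\cdot E\neq0$. Then $E\cdot S<0$ for some gradient sphere $S$.
\end{Proposition}

\begin{proof}
By averaging, choose an invariant closed $2$-form $\eta$ that is Poincar\'e dual to $E$. The $1$-form $\iota(\xi)\eta$ is closed and vanishes on $\Sigma_-$. Since $H_1(\Sigma_-)\to H_1(X)$ is onto, there is a function $h$ with
$$dh=-\iota(\xi)\eta .$$
This function is invariant, and $dh$ vanishes at every fixed point. Normalize it so that $h=0$ on $\Sigma_-$. Let $S$ be a gradient sphere from $p$ to $p'$, and let $\ell\geq1$ be the degree with which $u$ covers it. Integrating $u^*\eta=dh(v)\,dt\wedge ds$ gives
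\begin{equation}\label{height}
\ell\,(E\cdot S)=2\pi\big(h(p')-h(p)\big).
\end{equation}
Taking $S$ to be trivial and using $E\cdot F=0$, we find that $h=0$ on $\Sigma_+$ too.

Suppose that $E\cdot S\ge0$ for every gradient sphere $S$. By \eqref{height}, the values of $h$ at the successive poles of a chain from $\Sigma_-$ to $\Sigma_+$ do not decrease. They begin and end at zero. Hence $h$ vanishes at every fixed point.

Fix an invariant metric. Off the fixed point set, put $\theta=\langle\xi,\cdot\rangle/|\xi|^2$ and $\alpha=h\theta$. Then $\alpha$ is invariant and $\alpha(\xi)=h$, so $\iota(\xi)d\alpha=-dh=\iota(\xi)\eta$. Thus the $2$-form $\eta-d\alpha$ has $\xi$ in its kernel, and its square is zero. In other words,
$$\eta\wedge\eta=d\big(\alpha\wedge(2\eta-d\alpha)\big).$$
Let $\rho$ be the distance to the fixed point set. The action is linear in a tubular neighborhood, so $|\xi|$ is comparable to $\rho$, and therefore $\theta=O(\rho^{-1})$ and $d\theta=O(\rho^{-2})$. Also $h=O(\rho^2)$ and $dh=O(\rho)$. It follows that $\alpha\wedge(2\eta-d\alpha)=O(\rho)$. Apply Stokes' theorem on $\{\rho\ge\varepsilon\}$ and let $\varepsilon\to0$. We get $E\cdot E=\int_X\eta\wedge\eta=0$, a contradiction.
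\end{proof}

\noindent The proof of Theorem~\ref{main} is now complete.

%%%%%%%%%%%%
\section{Actions of compact Lie groups}\label{se:compact}
%%%%%%%%%%%%

The group in Theorem~\ref{compact} may be finite, or even trivial, so there may be no flow to supply the spheres or the ruling. We take them instead from the work of Gromov \cite{gromov} and McDuff \cite{mcduff}. None of the following facts involves Seiberg-Witten theory.

\begin{Facts}\label{facts}
Let $(X,\omega)$ be a symplectic four-manifold, and let $J$ be any $\omega$-tamed almost complex structure.
\begin{enumerate}
\item The class of an exceptional sphere is a sum of classes of simple $J$-holomorphic spheres. Homologous exceptional spheres are related by a symplectic isotopy of $X$. See \cite[\S3]{mcduff} and the summary in \cite[\S2.1]{pinso}.
\item A simple $J$-holomorphic sphere $C$ satisfies $c_1(C)\le C\cdot C+2$, with equality exactly when it is embedded. Two such spheres with different images have nonnegative intersection number. See \cite[\S2.6]{MS}.
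\item A symplectic sphere of self intersection zero is a fiber of a Lefschetz fibration of $X$ over a closed oriented surface, in which each regular fiber is a symplectic sphere and each singular fiber consists of two exceptional spheres meeting transversally at one point. See \cite{mcduff} and \cite[Theorem~D]{wendl}.
\end{enumerate}
\end{Facts}

\begin{Lemma}\label{fibration}
Let $X$ be marked, and suppose that $F$ is represented by a symplectic sphere. Then the fibration of Facts~\ref{facts}(3) has exactly $k$ singular fibers, which can be numbered so that the components of the $i$th one are in the classes $E_i$ and $F-E_i$. In particular, $\delta_i<\lambda_F$ for all $i$.
\end{Lemma}

\begin{proof}
The fibers are simply connected, so the base has genus $g$. Each singular fiber adds one to the Euler characteristic, and $\chi(X)=2(2-2g)+k$, so there are $k$ of them. By \eqref{coordinates}, the components of each are in classes $E_i$ and $F-E_i$ for some $i$. Disjoint fibers have different indices, because $E_i\cdot E_i\ne0$.
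\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
We prove $(*)$ for homologically trivial symplectic $G$-actions, under the additional hypothesis that $F$ is represented by a symplectic sphere. Parts (a) and (b) then follow as before. Lemma~\ref{fibration} gives the ruling when $k=0$, and the inequality $\delta_1<\lambda_F$ when $k\ge1$.

For the inductive step, choose a $G$-invariant compatible $J$. By Lemma~\ref{fibration} and Facts~\ref{facts}(1), the class $E_k$ is a sum of classes of simple $J$-holomorphic spheres. As $E_k\cdot E_k<0$, one of these spheres $C$ has $C\cdot E_k<0$. Facts~\ref{facts}(2) and Lemma~\ref{area}(2) show that $[C]=E_k$ and that $C$ is embedded. It is invariant by the argument of \cite{KKP15,HK}: for $a\in G$, the $J$-holomorphic spheres $aC$ and $C$ have intersection number $-1$, so they coincide.

Blow down $C$ equivariantly. The resulting action is again trivial on $H_2$. Some exceptional sphere in the class $E_k$ is disjoint from a symplectic sphere in the class $F$, by Lemma~\ref{fibration}. The isotopy in Facts~\ref{facts}(1) shows that the same is true of $C$. So the additional hypothesis passes to the blowdown, and Lemma~\ref{markings}(1) lets the induction continue.
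\end{proof}

%%%%%%%%%%%%
\section{Existence and uniqueness of the $g$-reduced form}\label{se:normal}
%%%%%%%%%%%%

Let $k\ge2$, and put $x_i=\half\lambda_F-\delta_i$, the size of $\half F-E_i$. In these coordinates \eqref{reduced} reads
\begin{equation}\label{chamber}
|x_1|\le x_2\le\cdots\le x_k .
\end{equation}
Let $W$ be the Weyl group of type $D_k$, which acts on $\R^k$ by permuting the coordinates and changing an even number of signs. Each $W$-orbit contains exactly one point satisfying \eqref{chamber}. To find it, sort the absolute values and give the first entry the sign of $x_1\cdots x_k$. The reflections used below are familiar from the study of diffeomorphisms of ruled manifolds \cite{LiLi,LiWu,shev}. They are the transpositions and Cremona transformations of \cite{HK}.

\begin{proof}[Proof of Theorem~\ref{normal}]
\emph{Existence.} Let $i\ne j$. By tubing together components of two singular fibers from Lemma~\ref{fibration}, we represent $E_i-E_j$ and $F-E_i-E_j$ by smoothly embedded spheres of self intersection $-2$. The Dehn twist in such a sphere, of class $R$, is an orientation preserving diffeomorphism that acts on $H_2(M)$ by $A\mapsto A+(A\cdot R)R$. Both twists fix $F$ and the $E_l$ with $l\neq i,j$. The first exchanges $\half F-E_i$ and $\half F-E_j$, and the second exchanges them and reverses both signs. These maps generate $W$. So for some product $\varphi$ of twists, the class of $\varphi^*\omega$ is $g$-reduced. The classes $\varphi_*F,\varphi_*E_1,\ldots,\varphi_*E_k$ are represented by a regular fiber and one component of each singular fiber. These are disjoint $\omega$-symplectic spheres, so $\varphi^*\omega$ is a blowup form.

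\emph{Uniqueness.} Let $\varphi$ be a symplectomorphism between two blowup forms on $M$ with $g$-reduced classes. By the observation following \eqref{coordinates}, it fixes $F$ and sends each $E_i$ to $E_{\sigma(i)}$ or $F-E_{\sigma(i)}$. The images are orthogonal, so $\sigma$ is a permutation. Let $N$ be the number of indices for which the second alternative occurs. Modulo $2$, the class
$$P=(B\cdot B)F+E_1+\cdots+E_k$$
is the only one with $P\cdot A\equiv A\cdot A$ for all $A$, so $\varphi_*P\equiv P$. On the other hand $\varphi_*P\equiv P+NF$, so $N$ is even. Thus the two forms have the same $\lambda_F$, and their points $(x_1,\ldots,x_k)$ lie in one $W$-orbit. Both points satisfy \eqref{chamber}, so the $\delta_i$ agree. Finally, the two forms have the same volume $(2\pi)^2\big(\lambda_F\lambda_B-\half\sum\delta_i^2\big)$, and hence the same $\lambda_B$.
\end{proof}

\end{document}
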